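\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A sharp bound and an asymptotic law for the delay of side-mode activation in a multimode semiconductor laser with optical feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The redistribution of power among longitudinal modes during a low-frequency dropout is studied analytically in the multimode Lang-Kobayashi model with spontaneous emission. Sudden activations of side modes are proved to lag the dropout by a minimum time, for arbitrary chaotic histories and for both global and frequency-selective feedback. For dropouts from a coherent state, in the limit of fast field dynamics, the delay, its probability distribution and the spectrum of the burst are obtained explicitly, and the bound is shown to be sharp. For a large linewidth enhancement factor, the leading term of the delay depends only on the carrier lifetime, the pump current and the two threshold currents. It is compatible with the measured delay.
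\end{abstract}

\maketitle

A semiconductor laser that is biased near threshold and faces a distant mirror often displays low-frequency fluctuations (LFF), in which abrupt power dropouts alternate with slow recoveries \cite{risch}. In the single-mode Lang-Kobayashi (LK) model \cite{lang}, the dropouts have been attributed to escape over a potential barrier \cite{henry} and to collisions with unstable external-cavity states \cite{sano}. Common laser diodes, however, have many longitudinal modes. With frequency-selective feedback, each dropout comes with a burst in side modes that are otherwise dormant \cite{huyet,giudici}. These bursts were proposed as the origin of the dropouts \cite{giudici}. Multimode simulations reproduced them \cite{viktorov} and described the two events as simultaneous \cite{rogister}.

Buld\'u \emph{et al.} \cite{buldu1} observed the bursts with global feedback as well. They found that the main mode of the solitary laser (MMS) is activated $1.5\pm1.1$~ns after the main mode of the laser with feedback (MMF) drops out, and that the opposite side of the spectrum stays dark. They conjectured that the activation results from the loss of power. The delay and the asymmetry were later reproduced numerically with a carrier-dependent gain peak \cite{buldu2}. To our knowledge, the order of the two events has not been proved, and no expression for the delay is available. In this Letter, we first prove a lower bound on the delay that holds for every history and for both kinds of feedback. We then solve a class of dropouts asymptotically. This gives the delay, its statistics and the asymmetry, shows that the bound is attained, and establishes the conjecture for that class.

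We use a model of the type considered in Refs.~\cite{rogister,buldu2}, in which finitely many modes share one carrier reservoir. With time in units of the carrier lifetime $\tau_s$, it reads
\begin{align}
\epsilon\dot E_m&=(1+i\alpha)g_m(n)E_m+k_mE_m(t-\tau)+\sqrt{2\epsilon\beta}\,\xi_m(t),\label{field}\\
\dot n&=V(n,E)\equiv p-n-\sum_m\Gamma_m(n)|E_m|^2,\label{carrier}\\
\Gamma_m(n)&=1+\mu g_m(n)=(1+\mu n)\left[1-q(m+fn)^2\right].\label{gain}
\end{align}
Here $\alpha$ is the linewidth enhancement factor and $\tau$ is the external round-trip time. If $\kappa$ is the feedback rate and $\gamma$ the photon loss rate, then $\epsilon=1/(\kappa\tau_s)$, typically of order $10^{-2}$, and $\mu=2\kappa/\gamma<1$. The complex numbers $k_m$, with $|k_m|\le1$, describe any feedback, global or selective. The $\xi_m$ are independent complex white noises with $\langle\xi_m(t)\xi_m^*(t')\rangle=\delta(t-t')$, and $\beta$ is the spontaneous emission level.

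The carrier variable is scaled so that $n=0$ at the solitary threshold current $I_{th}$ and $n=-1$ at the threshold $I_f$ with feedback. Thus $p=(I-I_{th})/(I_{th}-I_f)$, which we take positive. The gain parabola has curvature $q\ge0$ and peaks at $m=-fn$, so the MMS is $m=0$ and the MMF is $m=f$. We assume that the bracket in Eq.~(\ref{gain}) is at least $\ell>0$ for $-1/\mu\le n\le p$. This interval is then invariant, and on it
\begin{equation}
\Gamma_m\ge0,\qquad g_m(n)=n-\delta_m(n),\qquad \delta_m(n)=\frac{q}{\mu}(1+\mu n)(m+fn)^2\ge0.\label{defect}
\end{equation}
We write $|E|$ for the Euclidean norm over modes. The total intensity is $P=|E|^2$, and it equals $p$ in the solitary laser.

We begin with the order of the two events. Take any $M$ modes and let $S$ be their summed intensity. Let $t_1$ be an instant chosen from the past of the signal (a stopping time), such as an oscilloscope trigger. Suppose that $n(t_1)\le-a<0$, and let $S_0$ be the maximum of $S$ over the preceding round trip. Our first result is that, for any $Q>\max(1,1/a)$ and $\zeta>0$,
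\begin{equation}
\sqrt{S(t_1+t)}\le Q\left(\sqrt{S_0}+\sqrt{2\beta\zeta}\right)
\quad\text{for all }0\le t\le\min(t_Q,\tau),\qquad
t_Q=\ln\frac{p+a}{p+1/Q},\label{bound}
\end{equation}
except with probability at most $(1+e^Mt_Q/\epsilon)e^{-\zeta}$. No parameter needs to be small, and the history may be fully chaotic.

To prove this, note that $\dot n\le p-n$, so that $n(t_1+t)\le p-(p+a)e^{-t}$. Hence $g_m\le-1/Q$ for $t\le t_Q$. Given the actual $n(t)$, Eq.~(\ref{field}) is linear, and we split the field of the $M$ modes as $E'+E''$. The part $E'$ carries the initial value and the delayed term. It obeys $\epsilon\,d|E'|/dt\le-|E'|/Q+\sqrt{S_0}$, so $|E'|\le Q\sqrt{S_0}$. The part $E''$ starts from zero and carries the noise. Put $\theta=|E''|^2/(2\beta Q)$. By It\^o's formula, the drift of $e^\theta$ is at most $(M-\theta)e^\theta/(\epsilon Q)\le e^M/\epsilon$. Stopping when $\theta=\zeta$ shows that this level is reached with probability at most $(1+e^Mt_Q/\epsilon)e^{-\zeta}$. Otherwise $|E''|\le Q\sqrt{2\beta\zeta}$, and Eq.~(\ref{bound}) follows.

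The hypothesis on $n$ can be checked from the total intensity. Equation~(\ref{carrier}) gives $d(1+\mu n)/dt\le1+\mu p-(1+\mu\ell P)(1+\mu n)$. Therefore $n(t_1)\le-a$ with
\begin{equation}
1-\mu a=(1+\mu p)\int_0^\infty\exp\Big[-t-\mu\ell\int_{t_1-t}^{t_1}P\,dt'\Big]dt,\label{plateau}
\end{equation}
where $P$ is set to zero before the record begins. Fast pulsations are averaged by this integral. After a long plateau with $P\ge P_d$ one may take $a=(\ell P_d-p)/(1+\mu\ell P_d)$, which is positive when $\ell P_d$ exceeds the solitary power. Since $t_1$ can be any instant of such a plateau, including its end, a sudden activation ($Q\gg1$) can neither precede the dropout nor coincide with it. It has to wait for a time close to $\ln(1+a/p)$, or for a whole round trip if that is shorter.

In order to obtain the delay itself, we now follow a dropout through its first round trip. We let $\epsilon\to0$ with $\beta=\epsilon^b$, for any fixed $b>3/2$, and consider histories of the form
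\begin{equation}
k_mE_m(t-\tau)=A_m(t)e^{i\omega_mt/\epsilon}+\eta_m(t),\qquad0\le t\le\tau.\label{history}
\end{equation}
The $A_m$ are fixed smooth functions and the $\omega_m$ are fixed and nonzero. This includes external-cavity modes and antimodes, their slow modulations, and states with several lasing modes. The $\eta_m$ represent spontaneous emission stored in the external cavity. They are independent, centered, circular Gaussian processes whose covariance operators are at most $K\epsilon\beta$, with $K$ fixed. For example, $\eta_m=0$ for a mode without feedback, and the stationary noise of a mode with $g_m<-1$ qualifies with $K=2/(|g_m|-1)^2$. We take $n(0)<0$ fixed and $E(0)$ bounded. A mode is called dormant if $A_m\equiv0$ and $E_m(0)\to0$, and we assume that the MMS is dormant.

Put $\lambda_m(n)=(1+i\alpha)g_m(n)-i\omega_m$, which never vanishes, and define
\begin{equation}
\dot n_0=p-n_0-\sum_m\frac{\Gamma_m(n_0)|A_m|^2}{|\lambda_m(n_0)|^2},\qquad n_0(0)=n(0),\qquad
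P_0=\sum_m\frac{|A_m|^2}{|\lambda_m(n_0)|^2}.\label{reduced}
\end{equation}
For one lasing mode this is the frozen-feedback approximation of Henry and Kazarinov \cite{henry}. Suppose that $n_0$ first reaches zero at a time $t_0<\tau$, with slope $r>0$. Suppose also that $P_0$ starts above a trigger level $P_d$ and first reaches it at $\bar t_d<t_0$, with negative slope. In the full model, let the dropout time $t_d$ be the first $t\ge\sqrt\epsilon$ with $P=P_d$; this excludes an initial transient. Let the activation time $t_a$ be the first $t\ge0$ with $|E_0|^2=L$, for any fixed $L>0$. Define
\begin{equation}
\sigma^2=2\beta\sqrt{\frac{\pi}{\epsilon r}},\qquad\Lambda=\ln\frac1{\sigma^2},\qquad T=\sqrt{\frac{\epsilon\Lambda}{r}}.
\end{equation}
Our second result is that
\begin{equation}
t_a-t_d=t_0-\bar t_d+T+\frac{T}{2\Lambda}\left[\ln\frac{L}{c_0}+G+o(1)\right],\label{delay}
\end{equation}
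and that, for every dormant mode,
\begin{equation}
\frac{|E_m(t_a)|^2}{L}=\exp\left(-\frac{2qm^2T}{\mu\epsilon}\right)\frac{|X_m|^2}{|X_0|^2}+o(1).\label{spectrum}
\end{equation}
The $X_m$ are independent circular Gaussian variables with variances $c_m\sigma^2$, where $1-o(1)\le c_m\le1+K/2+o(1)$. The variable $G=-\ln(|X_0|^2/c_0\sigma^2)$ has the Gumbel distribution, $\Pr(G\le x)=\exp(-e^{-x})$. Random error terms are understood in probability. The estimates are uniform over any compact range of $q$ in which the hypotheses hold, so $q$ may tend to zero with $\epsilon$.

Passage times and modal statistics of this form are familiar from swept and gain-switched solitary lasers \cite{torrent,valle}. The difficulty here is that the threshold is crossed while the lasing modes are still driven by a macroscopic delayed field. We remove this field by the successive substitutions used for slow-passage problems \cite{neishtadt}, and then compare individual sample paths with a Gaussian process, in the spirit of Ref.~\cite{berglund}. The proof has four steps. Below, $C$ and $c$ denote positive constants independent of $\epsilon$.

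The first step isolates the driven field. Define functions of $(n,t)$ by
\[
h_m^{(0)}=-\frac{A_m}{\lambda_m},\qquad
h_m^{(j+1)}=\frac{-A_m+\epsilon\left[\partial_t+V(n,h^{(j)})\,\partial_n\right]h_m^{(j)}}{\lambda_m}.
\]
By induction, $h^{(j+1)}-h^{(j)}$ and its derivatives are $O(\epsilon^{j+1})$. Fix $j>b$ and write $E_m=h_m^{(j)}(n,t)e^{i\omega_mt/\epsilon}+u_m$, so that $u_m=E_m$ for dormant modes. Put $v=n-n_0$ and $F_m=\eta_m+\sqrt{2\epsilon\beta}\,\xi_m$. Since $V(n,E)-V(n,h^{(j)})=O(|u|+|u|^2)$, substitution gives
\begin{equation}
\dot u_m=\frac{(1+i\alpha)g_m(n_0)u_m+F_m}{\epsilon}+\rho_m,\qquad
|\rho|\le B|u|+C\epsilon^j,\qquad B\equiv C\left(1+|u|+\frac{|v|}{\epsilon}\right).\label{ueq}
\end{equation}
Similarly $|\dot v|\le C(|v|+\epsilon+|u|+|u|^2)$, and Gronwall's inequality yields
\begin{equation}
|v(t)|\le C\epsilon+C\int_0^t\left(|u|+|u|^2\right)dt'.\label{veq}
\end{equation}
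Let $z$ be the Gaussian solution of Eq.~(\ref{ueq}) with $\rho=0$ and $z(0)=0$. The noise cancels in $w=u-z$, and $g_m(n_0)\le n_0$, so along every path
\begin{equation}
\frac{d|w|}{dt}\le\left(\frac{n_0}{\epsilon}+B\right)|w|+B|z|+C\epsilon^j.\label{weq}
\end{equation}

We shall need a maximal inequality. Let $\dot Y_m=-d_m(t)Y_m+\phi(t)F_m/\epsilon$ start from zero, with deterministic coefficients and ${\rm Re}\,d_m\ge0$. Then, on any interval,
\begin{equation}
\langle\max|Y|\rangle\le C\left(\frac\beta\epsilon\int|\phi|^2dt\right)^{1/2}.\label{maximal}
\end{equation}
For white noise of intensity $C\epsilon\beta$, adding a suitable multiple of $(\beta/\epsilon)\int_t^{\rm end}|\phi|^2$ to $|Y|^2$ gives a nonnegative supermartingale. Doob's inequality then gives $\Pr(\max|Y|^2\ge x)\le C(\beta/\epsilon x)\int|\phi|^2$, which integrates to Eq.~(\ref{maximal}). In general, $F$ can be completed to white noise of intensity $(K+2)\epsilon\beta$ by adding an independent centered Gaussian process. By Jensen's inequality this can only increase the left side.

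The second step covers $0\le t\le t_0$, where $n_0\le-c(t_0-t)$. This gives $\int_{t'}^tn_0\le-c(t-t')^2$, and hence $\langle|z|^2\rangle\le C\sigma^2$. By Eq.~(\ref{maximal}), the maximum of $|z|$ over an interval of length $\epsilon$ has mean at most $C\sigma$. The maximum of a centered Gaussian process with variances at most $\varsigma^2$ exceeds its mean by $x$ with probability at most $e^{-x^2/2\varsigma^2}$ \cite{adler}. Summing over $O(1/\epsilon)$ intervals, and using $\Lambda\ge c\ln(1/\epsilon)$, we find that $|z|\le\sigma\Lambda$ on all of $[0,t_0]$ with probability tending to one.

Choose $0<\nu<\min(1/2,\,b/2-3/4)$. As long as $B\le\epsilon^{\nu-1/2}$, which holds initially, the propagator of Eq.~(\ref{weq}) from $t'$ to $t$ is at most $Ce^{-c(t-t')^2/\epsilon}$. For $t'=0$ it is also at most $Ce^{-ct/\epsilon}$. With Eq.~(\ref{veq}), it follows that
\begin{equation}
|w|\le Ce^{-ct/\epsilon}+C\epsilon^\nu\sigma\Lambda,\qquad|v|\le C(\epsilon+\sigma\Lambda).\label{stage1}
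\end{equation}
Because $\sigma\propto\epsilon^{b/2-1/4}$, these bounds imply $B=o(\epsilon^{\nu-1/2})$. The assumption on $B$ therefore cannot fail before $t_0$. For a dormant mode $|\rho_m|\le B|u_m|$, so the same argument applies to that component alone and shows that it stays $o(1)$ up to $t_0$. Moreover,
\begin{equation}
P=P_0+O(\epsilon+\sigma\Lambda)\quad\text{for }\sqrt\epsilon\le t\le t_0,\label{power}
\end{equation}
which gives $t_d=\bar t_d+o(T/\Lambda)$.

The third step covers the growth of the burst. Let $\Phi(t)=\exp(\epsilon^{-1}\int_{t_0}^tn_0)$. Since $T^3/\epsilon\to0$,
\begin{equation}
\Phi^2=e^{r(t-t_0)^2/\epsilon+o(1)}\ \text{ for }|t-t_0|\le2T,\qquad
\frac{2\beta}{\epsilon}\int_0^{t_0+2T}\Phi^{-2}dt=\sigma^2[1+o(1)].\label{phi}
\end{equation}
Times with $|t-t_0|>\sqrt\epsilon\,\Lambda^{1/4}$ contribute only $o(\sigma^2)$ to the last expression. Define $t_\pm>t_0$ by $\sigma\Phi(t_\pm)=\Lambda^{\pm1/4}$, so that $t_\pm-t_0=T[1+o(1)]$. Equation~(\ref{maximal}), applied to $z/\Phi$, shows that $J=\max_{t\le t_+}|z|/(\sigma\Phi)$ is bounded in probability. Put $\mathcal B(t)=\int_{t_0}^tB$. As long as $\mathcal B\le1$, Eqs.~(\ref{weq}) and (\ref{stage1}) give
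\begin{equation}
|w|\le C\sigma\Phi\,[J\mathcal B+o(1)],\qquad|u|\le C(1+J)\sigma\Phi.\label{stage2}
\end{equation}
The function $\ln\Phi$ is convex on $[t_0,t_+]$ and rises from $0$ to $(\Lambda/2)[1+o(1)]$. Hence $\sigma\Phi\le\Lambda^{1/4}e^{-c\Lambda(t_+-t)/T}$ there. Inserting this into Eq.~(\ref{veq}) and integrating once more, we obtain
\[
\mathcal B\le CT\left[1+(1+J)\Lambda^{1/4}+\frac{\sigma\Lambda}{\epsilon}\right]+C(1+J)^2\,\frac{\Lambda^{1/2}T^2}{\epsilon\Lambda^2}.
\]
The first term tends to zero because $b>3/2$, and the second is of order $\Lambda^{-1/2}$. Thus $\mathcal B=o(1)$ up to $t_+$, and $u=z+o(\sigma\Phi)$ uniformly on $[t_0,t_+]$.

The fourth step evaluates $z$. Put $\psi_m(t)=(\alpha/\epsilon)\int_{t_0}^tg_m(n_0)$ and $D_m(t',t)=\epsilon^{-1}\int_{t'}^t\delta_m(n_0)$, and define
\[
Z_m(t)\equiv\frac{z_me^{-i\psi_m}}{\Phi}=\frac1\epsilon\int_0^te^{-D_m(t',t)}\,\frac{e^{-i\psi_m(t')}F_m(t')}{\Phi(t')}\,dt',\qquad
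X_m=\frac1\epsilon\int_0^{t_+}\frac{e^{-i\psi_m}F_m}{\Phi}\,dt'.
\]
By Eq.~(\ref{phi}), the $X_m$ have the stated variances. Equation~(\ref{defect}) gives $\delta_0=O(n^2)$, and $\delta_m=(qm^2/\mu)[1+O(n)]$ for $m\ne0$. For $|t'-t_0|\le\sqrt\epsilon\,\Lambda^{1/4}$ and $t_-\le t\le t_+$, we therefore have $D_m(t',t)=x_m[1+o(1)]+o(1)$, where $x_m=qm^2T/(\mu\epsilon)$. This means that $e^{-D_m}=e^{-x_m}+o(1)$, uniformly in $x_m\ge0$. The remaining values of $t'$ contribute a variance $o(\sigma^2)$, so $Z_m(t_-)=e^{-x_m}X_m+o(\sigma)$. After $t_-$, the new noise adds $o(\sigma)$ uniformly, by Eq.~(\ref{maximal}). The further damping changes $e^{-x_m}$ by at most $e^{-x_m}D_m(t_-,t)=o(1)$. For every dormant mode we conclude that
\begin{equation}
|E_m(t)|=\Phi(t)\left[e^{-x_m}|X_m|+o(\sigma)\right],\qquad t_-\le t\le t_+.\label{burst}
\end{equation}
By the second step and Eq.~(\ref{stage2}), $|E_0|=o(1)$ up to $t_-$. By Eq.~(\ref{burst}), $|E_0(t_+)|\to\infty$. Hence $t_a$ lies between $t_-$ and $t_+$, and $r(t_a-t_0)^2/\epsilon=\ln(L/|X_0|^2)+o(1)$. Expanding the square root gives Eq.~(\ref{delay}), and Eq.~(\ref{burst}) at $t=t_a$ gives Eq.~(\ref{spectrum}). This completes the proof.

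These formulas separate cause from effect. The dormant modes do not appear in Eq.~(\ref{reduced}). By Eq.~(\ref{power}), deleting them from the model leaves the dropout asymptotically unchanged. Conversely, if $n_0$ stays negative during the round trip, the second step applies with $\tau$ in place of $t_0$, and no dormant mode is activated. The formulas also explain the asymmetry. The Gaussian envelope in Eq.~(\ref{spectrum}) is centered on the MMS, whichever modes were lasing before. Relative to the MMS, its mirror image $m=2f$ on the other side of the MMF has weight $\exp(-8qf^2T/\mu\epsilon)$. Several modes around the MMS share the burst when $q\lesssim\mu\epsilon/T$.

We finally evaluate the delay for a dropout from the maximum gain state of the MMF. This state exists exactly when $k_fe^{i\alpha\tau/\epsilon}=1$. It has $n=-1$, $\omega_f=-\alpha$ and power $\bar P=(p+1)/(1-\mu)$, so that
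\[
P_0=\frac{\bar P}{g_f^2+\alpha^2(1+g_f)^2}.
\]
We assume $qf^2<\mu$ and $\tau>\ln(1+1/p)$, and we take $\alpha$ large. The dropout is started by a small carrier perturbation, $n(0)=-1+x_0/\alpha$ with $x_0>0$. The trigger is set at $P_d=\bar P/(1+x^2)$ with $x>x_0$. In terms of $y=1+n_0$ we have $1+g_f=y[1+O(y)]\ge cy$, and therefore
\[
\dot y=p+1-y-R,\qquad R\equiv\Gamma_fP_0=\frac{(p+1)[1+O(y)]}{1+\alpha^2y^2}.
\]
For large $\alpha$, $\dot y$ is bounded below by a positive constant on $x_0/\alpha\le y\le1$, and the trigger is reached at $y_d=x/\alpha+O(\alpha^{-2})$. On that interval
\[
\frac1{\dot y}=\frac1{p+1-y}+\frac{1+O(y)}{(p+1)\alpha^2y^2}.
\]
Integration from $y_d$ to $1$ gives
\begin{equation}
t_0-\bar t_d=\ln\left(1+\frac1p\right)+\frac{x^{-1}-x}{(p+1)\alpha}+O\left(\frac{\ln\alpha}{\alpha^2}\right).\label{refill}
\end{equation}
The same integration from $y=x_0/\alpha$ shows that $t_0<\tau$, as required. At the trigger one may take $a=1-O(1/\alpha)$, and a macroscopic burst corresponds to $Q\to\infty$. Thus, as $\epsilon\to0$ and then $\alpha\to\infty$, the actual delay and the bound $t_Q$ both tend to $\ln(1+1/p)$. The bound (\ref{bound}) is therefore sharp.

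In Ref.~\cite{buldu1} the dropout is timed by its steepest slope. To leading order in $1/\alpha$, $|\dot P_0|$ at the level $\bar P/(1+x^2)$ is proportional to $x^3/(1+x^2)^3$. This is largest at $x=1$, where the $1/\alpha$ term of Eq.~(\ref{refill}) vanishes. In physical units, the delay is then
\begin{equation}
\Delta t\simeq\tau_s\ln\frac{I-I_f}{I-I_{th}}+\sqrt{\frac{\tau_s\Lambda}{\kappa r}},\qquad r\simeq p.\label{physical}
\end{equation}
The first term has the form of the turn-on delay of a diode prebiased at $I_f$ \cite{konnerth}, in line with the known analogy between LFF recovery and laser turn-on \cite{hegarty}. The second term is the build-up time from spontaneous emission. The experiment had $I=1.09\,I_{th}$ and a threshold reduction of $9.4\%$, for which the first term is $\tau_s\ln(0.184/0.09)=0.71\,\tau_s$. For typical lifetimes of 1--2~ns this is 0.7--1.4~ns, to which the build-up time must be added. The result is compatible with the measured $1.5\pm1.1$~ns. This is only a consistency check, because $\tau_s$ was not reported and the activation was timed by its slope rather than by a level crossing. The dependence on $I$ in Eq.~(\ref{physical}), and the absence of any dependence on the cavity length at fixed $\kappa$, offer more stringent tests.

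In conclusion, we have proved that in the multimode LK model a sudden activation of side modes lags the power dropout by a minimum time, whatever the preceding dynamics and whether or not the feedback is frequency selective. For dropouts from coherent states we have derived the delay, its Gumbel fluctuations and the one-sided spectrum of the burst. In these events the dropout proceeds independently of the side modes and causes their activation. The results concern a common carrier reservoir without nonlinear gain or carrier noise. They do not exclude a slow transfer of power over many round trips, and they do not identify what first pushes the laser off its plateau. For a chaotic plateau only the bound (\ref{bound}) has been established, and the full distribution of the delay in that case remains open.

\begin{thebibliography}{99}

\bibitem{risch} Ch. Risch and C. Voumard, J. Appl. Phys. \textbf{48}, 2083 (1977).

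\bibitem{lang} R. Lang and K. Kobayashi, IEEE J. Quantum Electron. \textbf{16}, 347 (1980).

\bibitem{henry} C. H. Henry and R. F. Kazarinov, IEEE J. Quantum Electron. \textbf{22}, 294 (1986).

\bibitem{sano} T. Sano, Phys. Rev. A \textbf{50}, 2719 (1994).

\bibitem{huyet} G. Huyet, S. Balle, M. Giudici, C. Green, G. Giacomelli, and J. R. Tredicce, Opt. Commun. \textbf{149}, 341 (1998).

\bibitem{giudici} M. Giudici, L. Giuggioli, C. Green, and J. R. Tredicce, Chaos, Solitons and Fractals \textbf{10}, 811 (1999).

\bibitem{viktorov} E. A. Viktorov and P. Mandel, Opt. Lett. \textbf{25}, 1576 (2000).

\bibitem{rogister} F. Rogister, M. Sciamanna, O. Deparis, P. M\'egret, and M. Blondel, Phys. Rev. A \textbf{65}, 015602 (2001).

\bibitem{buldu1} J. M. Buld\'u, J. Trull, M. C. Torrent, J. Garc\'{\i}a-Ojalvo, and C. R. Mirasso, ``Dynamics of modal power distribution in a multimode semiconductor laser with optical feedback,'' arXiv:nlin/0108011 (2001).

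\bibitem{buldu2} J. M. Buld\'u, F. Rogister, J. Trull, C. Serrat, M. C. Torrent, J. Garc\'{\i}a-Ojalvo, and C. R. Mirasso, J. Opt. B \textbf{4}, 415 (2002).

\bibitem{torrent} M. C. Torrent and M. San Miguel, Phys. Rev. A \textbf{38}, 245 (1988); S. Balle, P. Colet, and M. San Miguel, Phys. Rev. A \textbf{43}, 498 (1991).

\bibitem{valle} D. Marcuse and T.-P. Lee, IEEE J. Quantum Electron. \textbf{19}, 1397 (1983); A. Valle \emph{et al.}, IEE Proc. J \textbf{140}, 237 (1993).

\bibitem{neishtadt} A. I. Neishtadt, Differential Equations \textbf{23}, 1385 (1987).

\bibitem{berglund} N. Berglund and B. Gentz, \emph{Noise-Induced Phenomena in Slow-Fast Dynamical Systems} (Springer, London, 2006).

\bibitem{adler} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry} (Springer, New York, 2007), Theorem 2.1.1 (Borell-TIS inequality).

\bibitem{konnerth} K. Konnerth and C. Lanza, Appl. Phys. Lett. \textbf{4}, 120 (1964).

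\bibitem{hegarty} S. P. Hegarty, G. Huyet, P. Porta, and J. G. McInerney, Opt. Lett. \textbf{23}, 1206 (1998).

\end{thebibliography}

\end{document}
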